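# Characters and dimensions of Weyl modules over $U_q(\mathcal L\mathfrak{sl}(M,N))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Zhang proved that the Weyl modules of $U_q(\mathcal L\mathfrak{sl}(M,N))$ satisfy $\deg Q<\dim \mathbf W(\underline P,f,c;Q)<\infty$. We replace the lower bound by the optimal one, weight by weight, and give an exponential upper bound. We determine exactly how the character depends on $(f,c,Q)$. We compute the character whenever an explicit graph attached to $\underline P$ is acyclic, which covers every Weyl module if $\min(M,N)=1$. For $M,N\ge2$ we show that, unlike in the non-super case, the dimension depends on the roots of the Drinfeld polynomials. For $\min(M,N)=2$ we determine exactly where it jumps.

## 1. Introduction

Let $q\in\mathbb C^\times$ not be a root of unity, and let $M,N\geq1$ with $M+N\ge3$. Put $n=M+N-1$, $I=\{1,\dots,n\}$ and $U=U_q(\mathcal L\mathfrak{sl}(M,N))$. We follow the conventions of [Z]. Thus $l_i=1$ for $i\le M$ and $l_i=-1$ for $i>M$, and
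$$q_i=q^{l_i},\qquad(\epsilon_i,\epsilon_j)=l_i\delta_{ij},\qquad \alpha_i=\epsilon_i-\epsilon_{i+1},\qquad c_{ij}=(\alpha_i,\alpha_j).$$

Take polynomials $P_i$ ($i\ne M$) and $Q=\sum_{s=0}^d a_sz^s$ in $1+z\mathbb C[z]$, with $d=\deg Q$. Take $c\in\mathbb C^\times$ and $f\in\mathbb C[[z,z^{-1}]]$ with $Qf=0$ and $f_0=(c-c^{-1})/(q-q^{-1})$. The Weyl module $\mathbf W=\mathbf W(\underline P,f,c;Q)$ is generated by an even vector $v$, killed by all $X^+_{i,r}$, subject to
$$\phi_i^\pm(z)v=q_i^{\deg P_i}\frac{P_i(zq_i^{-1})}{P_i(zq_i)}v,\qquad (X^-_{i,0})^{1+\deg P_i}v=0\qquad(i\ne M),$$
$$K_Mv=cv,\qquad \frac{\phi^+_M(z)-\phi_M^-(z)}{q-q^{-1}}v=f(z)v,\qquad\sum_s a_{d-s}X^-_{M,s}v=0 .$$

### Previous results

The main theorem of [Z] (Theorem 4.5) states that $\deg Q<\dim\mathbf W<\infty$. The rank one case $\mathfrak{gl}(1,1)$ is studied further in [Z2], whose introduction suggests studying the general case. For undeformed current superalgebras, Weyl modules were introduced in [CLS]. Brito, Calixto and Macedo [BCM] computed the characters of the graded ones for $\mathfrak{sl}(1|2)[t]$, using a different Borel subalgebra. I know of no earlier dimension formula for the modules $\mathbf W$ in rank greater than one.

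In the non-super case, the character of a Weyl module is always a product of fundamental characters. This was conjectured by Chari and Pressley [CP2]; see [CL, FoL] and the references there.

### New results

Grade $\mathbf W$ by *depth*: $v$ has depth $0$ and $X^\mp_{i,r}$ has depth $\pm\alpha_i$. For a graded space $X$ put $\chi(X)=\sum_\beta\dim X_\beta\, y^\beta$, where $y^\beta=\prod y_i^{k_i}$ for $\beta=\sum k_i\alpha_i$. Inequalities between characters are coefficientwise.

Define polynomials $\chi_i$ as follows.

* For $i<M$, $\chi_i=\sum_\mu y^{\epsilon_1+\dots+\epsilon_i-\mu}$. Here $\mu$ runs over the weights of $\Lambda^i(\mathbb C^{M|N})$, that is, over the sums of $i$ of the $\epsilon_s$ in which no index $s\le M$ is repeated.
* For $i>M$, $\chi_i$ is obtained from the polynomial $\chi_{M+N-i}$ for the pair $(N,M)$ by $y_j\mapsto y_{M+N-j}$.
* $\chi_M=\prod_{1\le r\le M\le s\le n}(1+y_ry_{r+1}\cdots y_s)$.

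Their values $D_i$ at $y=1$ are $D_M=2^{MN}$ and
$$D_i=\sum_{k=0}^i\binom M{i-k}\binom{N+k-1}k\quad(i<M),\qquad D_{M+N-i}=\sum_{k=0}^i\binom N{i-k}\binom{M+k-1}k\quad(i<N).$$

Put $d_i=|i-M|$. Put $\ell_i=i$ for $i<M$ and $\ell_i=M+N-i$ for $i>M$. Let $\Gamma(\underline P)$ be the directed graph whose vertices are the pairs $(i,a)$ with $i\neq M$ and $(1-az)\mid P_i$, $a\neq 0$. It has an arrow $(i,a)\to(j,b)$ in two cases:

* $i,j$ lie on the same side of $M$, and $a/b=q_j^{\,d_j-d_i+2u+2}$ for an integer $u$ with $\max(0,d_i-d_j)\le u<\ell_j$;
* $i,j$ lie on opposite sides of $M$, and $a/b=q_j^{\,d_j-d_i+2u}$ for an integer $u$ with $0\le u<\ell_j$.

For $M,N\ge2$, call $\underline P$ *resonant* if there are $a\in\mathbb C^\times$, $d\ge1$ and $\varepsilon=\pm1$ with $M+\varepsilon d\in I$ such that
$$(1-az)\ \big|\ P_{M+\varepsilon d}\qquad\text{and}\qquad\prod_{k=0}^{d-1}(1-aq^{d-1-2k}z)\ \Big|\ P_{M-\varepsilon}.$$

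**Theorem.** *Let $\mathbf W=\mathbf W(\underline P,f,c;Q)$ be any Weyl module.*

**(A)** $\chi(\mathbf W)=\chi_M^{\deg Q}\cdot\chi\big(\mathbf W(\underline P,0,1;1)\big)$.

**(B)** *We have*
$$\chi(\mathbf W)\ \ge\ \chi_M^{\deg Q}\prod_{i\ne M}\chi_i^{\deg P_i}.\tag{1}$$
*Moreover, for an explicit constant $C=C(M,N)$,*
$$2^{MN\deg Q}\prod_{i\ne M}D_i^{\deg P_i}\ \le\ \dim\mathbf W\ \le\ 2^{MN\deg Q}\,C^{\sum_i\deg P_i}.$$

**(C)** *Equality holds in (1) if $\Gamma(\underline P)$ has no oriented cycle. This condition holds whenever the nonconstant $P_i$ all lie on one side of $M$, hence always if $\min(M,N)=1$. For any prescribed degrees it holds on a dense Zariski open set of $\underline P$, so (1) is optimal.*

**(D)** *Let $M,N\ge2$. If $\underline P$ is resonant, equality fails in (1). If $\min(M,N)=2$, equality holds if and only if $\underline P$ is not resonant. If $P_{M-1}=P_{M+1}=1-az$ and all other polynomials, including $Q$, equal $1$, then $\dim\mathbf W\ge2^{MN}-1$.*

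For example, every Weyl module for $\mathfrak{sl}(2,1)$ has dimension $3^{\deg P_1}4^{\deg Q}$. For $\mathfrak{sl}(2,2)$ we have $\dim\mathbf W\ge4^{\deg P_1+\deg P_3}16^{\deg Q}$, with equality exactly when $P_1$ and $P_3$ are coprime. In the last example of (D) the generic dimension is $D_{M-1}D_{M+1}\le8^{M+N}$, so the jump can be very large.

We do not compute the character at the points where it jumps. For $M,N\ge3$ we do not claim that the condition in (C) is necessary.

The lower bound comes from degenerating a tensor product, in the spirit of fusion products [FeL]. The upper bound comes from a filtration defined by an endomorphism of $U^-$. This endomorphism is the negative half of a shift homomorphism [FT]; related ideas appear in the work of Hernandez and Zhang on Weyl modules over shifted Yangians [HZ].

## 2. Preliminaries

Let $R=\mathbb C[t^{\pm1}]$. Define linear maps $x_i,e_i:R\to U$ by $x_i(t^r)=X^-_{i,r}$ and $e_i(t^r)=X^+_{i,r}$. Put $F_i=x_i(1)$, $E_i=e_i(1)$ and $\theta=\sum_i\alpha_i$. The height of $\sum k_i\alpha_i$ is $\sum k_i$.

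### Quoted results

Besides the finite-dimensionality of $\mathbf W$, we use the following.

**(F1)** [Z, Definition 3.1, Theorem 3.3]. There is a triangular decomposition $U=U^-\otimes U^0\otimes U^+$. The algebra $U^-$ is presented by the generators $x_i(g)$ and these relations: $x_i(g)$ and $x_j(g')$ supercommute if $c_{ij}=0$; if $c_{ij}\ne0$, then
$$x_i(tg)x_j(g')-q^{-c_{ij}}x_i(g)x_j(tg')=q^{-c_{ij}}x_j(g')x_i(tg)-x_j(tg')x_i(g);\tag{2}$$
and there are cubic and quartic Serre relations. Each family of relations is multilinear in arbitrary arguments from $R$. In $U$ we have
$$[h_{j,s},x_i(g)]=-\frac{[sl_jc_{ji}]_q}{s}x_i(t^sg),\qquad[e_i(t^r),x_j(t^k)]=\delta_{ij}\frac{\phi^+_{i,r+k}-\phi^-_{i,r+k}}{q_i-q_i^{-1}}.$$
The first formula holds for $e_i$ with the opposite sign.

**(F2)** [Z, Lemma 4.8]. There is an isomorphism exchanging $(M,N)$ and $(N,M)$. It preserves Weyl modules and sends $x_i(g(t))$ to $\pm x_{M+N-i}(g(t^{-1}))$. It sends a vertex $(i,a)$ to $(M+N-i,a^{-1})$, so it preserves arrows and resonance.

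**(F3)** ([Y2]; [Z, Theorem 5.2, Corollary 5.5, Appendix B]). Let $M,N\ge2$ and $M\ne N$. Put $K_0=(K_1\cdots K_n)^{-1}$. There are $E_0\in U^-_\theta K_0$ of loop degree $1$, and $F_0$ of depth $-\theta$ and loop degree $-1$, such that $U$ is a Hopf superalgebra and, for $0\le i,j\le n$,
$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\quad\Delta E_i=1\otimes E_i+E_i\otimes K_i^{-1},\quad\Delta F_i=K_i\otimes F_i+F_i\otimes1 .$$
Here $q_0=q$. Each $h_{j,1}$ is a polynomial in $E_0,\dots,E_n$, and each $h_{j,-1}$ is a polynomial in $F_0,\dots,F_n$. A tensor product of highest weight vectors is a highest weight vector, and the eigenvalues of $\phi_i^\pm(z)$ multiply.

**(F4)** [CP1, CP2]. For $i\ne M$ the generators with index $i$ generate $U_i\cong U_{q_i}(\mathcal L\mathfrak{sl}_2)$. A finite-dimensional highest weight $U_i$-module of type 1 has a Drinfeld polynomial. It is a quotient of the corresponding rank one Weyl module, which is finite-dimensional and nonzero. For $U_{q_i}(\mathcal L\mathfrak{sl}_2)$, the eigenvalues of $\phi^\pm(z)$ multiply on tensor products of highest weight vectors, and also on tensor products of lowest weight vectors.

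**(F5)** Let $\mathfrak g=\mathfrak{gl}(M|N)$ and $\mathfrak g_0=\mathfrak{gl}_M\oplus\mathfrak{gl}_N$. The following facts about $U_q(\mathfrak g)$ are standard.

* By the PBW theorem [Y1], a highest weight module has character at most $\Omega=\chi_M\prod_\beta(1-y^\beta)^{-1}$, where $\beta$ runs over the even positive roots.
* The Kac module induced from a one-dimensional $U_q(\mathfrak g_0)$-module has character $\chi_M$. It is simple if the highest eigenvalue of $K_M$ is generic [RZ].
* For $i<M$, the simple module of highest weight $\epsilon_1+\dots+\epsilon_i$ has character $\chi_i$ [BKK].
* If a module of integral highest weight $\lambda$ has a singular vector of weight $\nu$, then $(\nu,\nu+2\rho)=(\lambda,\lambda+2\rho)$. This follows from the quantum Casimir operator given by the universal $R$-matrix [KT, Y1].

### Divisors

Define derivations of $U^-$ by $\partial_{i,s}x_j(g)=\delta_{ij}x_j(t^sg)$ for $s\ne0$. They are well defined because the relations are multilinear. On a Verma module $U^-v$, each $h_{j,s}$ acts as a scalar plus a linear combination of the $\partial_{i,s}$.

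For $\beta=\sum k_i\alpha_i$, let $\Lambda_\beta$ be the ring of Laurent polynomials in variables $t_{i,1},\dots,t_{i,k_i}$ ($i\in I$) that are symmetric for each $i$. The depth $\beta$ part of the free algebra on the spaces $x_i(R)$ is a direct sum of tensor powers of $R$. The ring $\Lambda_\beta$ acts on it by multiplication, and $\sum_rt_{i,r}^s$ acts as $\partial_{i,s}$. These power sums generate $\Lambda_\beta$, so the action descends to $U^-_\beta$.

A *divisor* is a finite multiset $\xi$ of points of $I\times\mathbb C^\times$; we call $i$ the colour of the point $(i,b)$. Let $X$ be a graded $\partial$-stable subquotient of $U^-$ with finite-dimensional components. Then $X=\bigoplus_\xi X_\xi$, where $\partial_{i,s}$ has generalized eigenvalue $\xi_{i,s}=\sum_{(i,b)\in\xi}b^s$ on $X_\xi$. Put
$$\tilde\chi(X)=\sum_\xi\dim X_\xi\,[\xi],\qquad[\xi][\xi']=[\xi+\xi'].$$
This is a version of the normalized $q$-character of [FR], and it specializes to $\chi(X)$. Let $\operatorname{supp}X$ be the set of points that occur in some $\xi$ with $X_\xi\ne0$.

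### Weyl modules as $U^-$-modules

Encode $(\underline P,Q)$ by the tuple $p=(p_i)_{i\in I}$ of monic polynomials
$$p_i(t)=t^{\deg P_i}P_i(q_i/t)\quad(i\ne M),\qquad p_M(t)=t^{\deg Q}Q(1/t).$$
A factor $1-az$ of $P_i$ corresponds to the factor $t-aq_i$ of $p_i$.

Let $U_i^-$ be the subalgebra generated by $x_i(R)$. For $i\ne M$, let $J_i(p_i)\subset U_i^-$ be the annihilator of the generator of the rank one Weyl module. Put $J_M(p_M)=U_M^-x_M(p_MR)$. Define
$$W(p)=U^-\Big/\sum_iU^-J_i(p_i),\qquad\widehat W(p)=U^-\Big/\sum_iU^-x_i(p_iR).$$

**Lemma 1.** *Both left ideals are graded and $\partial$-stable. Both give $U$-submodules of the Verma module of highest weight $(\underline P,f,c)$, and $\mathbf W(\underline P,f,c;Q)=W(p)$. In particular, the $U^-$-module $\mathbf W$ does not depend on $(f,c)$.*

*Proof.* For $i\neq M$, the restriction of $\partial_{i,s}$ to $U_i^-$ is a multiple of $\operatorname{ad}h_{i,s}$, so it preserves $J_i(p_i)$. The remaining stability claims are clear. Hence $J_i(p_i)v$ and $x_i(p_iR)v$ are $U^0$-stable.

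Both spaces are killed by $e_j(R)$ for $j\ne i$. By (F1),
$$e_i(R)x_i(g)v=0\iff g(1/z)\big(\phi_i^+(z)-\phi_i^-(z)\big)v=0.\tag{3}$$
So $e_i(R)$ kills $x_i(p_iR)v$. It therefore preserves $J_i(p_i)v$ for $i=M$, and it does so by definition for $i\neq M$. By the triangular decomposition, both left ideals give submodules.

The submodule $\sum U^-J_i(p_i)v$ contains the defining relations of $\mathbf W$. Conversely, $J_i(p_i)v$ vanishes in $\mathbf W$. For $i\neq M$ this follows from the definition of the rank one Weyl module. For $i=M$, apply the $h_{j,s}$ with $|j-M|=1$ to the relation $x_M(p_M)v=0$. ∎

**Truncation.** Let $M'\ge M$ and $N'\ge N$. Embed $I$ in the larger diagram by $i\mapsto i+M'-M$, and extend $p$ by $1$'s. By (F1), $W(p)$ is the sum of those components of the larger module whose depth is supported on $I$. The same holds for $\widehat W(p)$. This lets us reduce to the hypotheses of (F3).

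We record three observations about these modules.

**(O1)** Let $w\in W(p)$ be a $\partial$-eigenvector with divisor $\xi$. Then $\partial_{j,s}x_i(g)w=x_i((\delta_{ij}t^s+\xi_{j,s})g)w$, so the kernel of $g\mapsto x_i(g)w$ is an ideal of $R$. If $\dim x_i(R)w=1$, then $x_i(g)w=g(b)F_iw$ for some $b\in\mathbb C^\times$, and $F_iw$ has divisor $\xi+(i,b)$.

**(O2)** Suppose $|i-j|=1$, $x_i(R)w=0$ and $x_j(g)w=g(b)F_jw$ for all $g$. Then (2) gives $x_i(g)F_jw=g(q^{-c_{ij}}b)F_iF_jw$.

**(O3)** Let $i\ne M$. In a $U_i$-stable and $\partial$-stable subquotient of $W(p)$, take a $\partial$-eigenvector with divisor $\xi$ that is killed by $e_i(R)$. Let $P_i^\xi$ be its Drinfeld polynomial for $U_i$. Write $\mathrm{ps}_s(\prod(1-az))=\sum a^s$. The eigenvalue of $h_{i,s}$ on this vector is $\frac{[s]_q}{s}\mathrm{ps}_s(P_i^\xi)$, so (F1) gives
$$\mathrm{ps}_s(P_i^\xi)=\mathrm{ps}_s(P_i)+\xi_{i-1,s}+\xi_{i+1,s}-(q^s+q^{-s})\xi_{i,s}\qquad(s\ge1).\tag{4}$$
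Here $\xi_{0,s}=\xi_{n+1,s}=0$.

## 3. Supermultiplicativity

**Proposition 2.** *For all $p$ and $p'$, we have $\chi(W(pp'))\ge\chi(W(p))\,\chi(W(p'))$.*

*Proof.* By truncation we may assume $M,N\ge2$ and $M\ne N$. Let $W=W(p)$ and $W'=W(p')$, with generators $v,v'$ and odd polynomials $Q,Q'$. By Lemma 1 we may choose the eigenvalues of $\phi_M^\pm(z)$ on $v$ and $v'$ to be
$$c^{\deg Q}\,Q(c^{-2}z)/Q(z)\qquad\text{and}\qquad c^{\deg Q'}\,Q'(c^{-2}z)/Q'(z),$$
with $c$ such that both fractions are reduced.

*Step 1: generation.* Let $B^+$ be the subalgebra generated by $E_0,\dots,E_n$ and the $K_i^{\pm1}$. Define $B^-$ likewise from $F_0,\dots,F_n$. By (F3), $[h_{j,1},F_i]\in B^+$. Taking further commutators gives $x_i(t\mathbb C[t])\subset B^+$. Similarly $x_i(\mathbb C[t^{-1}])\subset B^-$.

On a finite-dimensional module, the kernel of $g\mapsto x_i(g)$ is a nonzero ideal of $R$, as one sees by commuting with $h_{j,\pm1}$. Both $t\mathbb C[t]$ and $\mathbb C[t^{-1}]$ surject onto the quotient by this ideal. Hence $W=B^+v$ and $W'=B^-v'$.

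*Step 2: a lattice of full rank.* Let $\zeta$ be an indeterminate. Let $\tau$ multiply an element of $U$ of loop degree $r$ and depth $\beta$ by $\zeta^{(n+1)r-\operatorname{ht}\beta}$. Then $\tau E_i=\zeta E_i$ and $\tau F_i=\zeta^{-1}F_i$ for $0\le i\le n$. Let $U$ act on $T=(W\otimes W')[\zeta^{\pm1}]$ through $(\tau\otimes1)\Delta$, and put $L=U[\zeta^{\pm1}](v\otimes v')$.

Let $L_\infty\subset W\otimes W'$ be the image of $L\cap(W\otimes W')[\zeta^{-1}]$ under $\zeta^{-1}\mapsto0$. Applying $\zeta^{-1}E_i$ and $F_i$ shows that $L_\infty$ is stable under $E_i\otimes K_i^{-1}$ and $K_i\otimes F_i$. On pure tensors of homogeneous vectors, these operators agree with $E_i\otimes1$ and $1\otimes F_i$ up to nonzero scalars. By Step 1, $L_\infty=W\otimes W'$.

So $L$ is a graded free $\mathbb C[\zeta^{\pm1}]$-submodule of full rank in $T$. Therefore $\bar L=L/(\zeta-1)L$ has character $\chi(W)\chi(W')$.

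*Step 3: the relations.* By (F3), $\bar L$ is a highest weight module whose highest weight is the product of those of $W$ and $W'$. The even Weyl relations hold in $\bar L$ because it is finite-dimensional.

For the odd relation, put $Q_\zeta(z)=Q(\zeta^{n+1}z)Q'(z)$. For all but finitely many complex values of $\zeta$, the eigenvalue of $\phi_M^\pm(z)$ on $v\otimes v'$ in the specialization of $T$ has reduced denominator $Q_\zeta$. For such a value, the ideal $\{g:x_M(g)(v\otimes v')=0\}$ lies in $Q_\zeta(1/t)R$, by (3). Its codimension is at most $\dim(W\otimes W')_{\alpha_M}=\deg Q_\zeta$, so it equals $Q_\zeta(1/t)R$.

Thus $x_M(Q_\zeta(1/t)R)(v\otimes v')=0$ for almost all values of $\zeta$, and hence identically in $T$. So $\bar L$ is a quotient of $W(pp')$. ∎

## 4. The rank one relations

In this section $i\ne M$, and $p$ is a single monic polynomial of degree $m$ with $p(0)\neq0$. Write $\Lambda_k=\Lambda_{k\alpha_i}$, with variables $t_1,\dots,t_k$. Let $\mathfrak a_k(p)\subset\Lambda_k$ be the ideal generated by the coefficients of the remainder of $p(u)$ on division by $B(u)=\prod_r(u-t_r)$.

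The next lemma makes the Chari–Pressley theory for $\mathfrak{sl}_2$ explicit. Its polynomiality argument is of the kind used for the series of [GKLO].

**Lemma 3.**

1. *The depth $k\alpha_i$ part of $J_i(p)$ is $\mathfrak a_k(p)\,U^-_{k\alpha_i}$.*
2. *The support of any nonzero $U_i$-quotient of $U_i^-/J_i(p)$ is $\{(i,b):p(b)=0\}$.*
3. *For $b\in\mathbb C^\times$, multiplication by $\prod_r(t_r-b)$ maps $J_i(p)$ into $J_i((t-b)p)$.*

*Proof.* Let $Z=U_i^-/J_i(p)=\bigoplus_kZ_k$. By $U_q(\mathfrak{sl}_2)$-theory, $Z_k=0$ for $k>m$, the space $Z_m$ is spanned by $w=F_i^mv\neq0$, and $w$ generates $Z$. Hence $Z=U_i^+w$, where $U_i^+$ is generated by $e_i(R)$.

The divisor of $w$ is the multiset of roots of $p$, in colour $i$. For $m=1$ this follows from (3) and (O1). In general, map $Z$ to a tensor product of $m$ two-dimensional modules. The vector $w$ goes to a nonzero multiple of the product of the lowest vectors, and (F4) gives the claim.

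On $Z_k$ consider the operator series
$$A(u)=p(u)/B(u)=p(u)\,u^{-k}\exp\Big(\sum_{s>0}\partial_{i,s}u^{-s}/s\Big).$$
On $Z$ the operator $\partial_{i,s}$ equals $-\frac s{[2s]_q}h_{i,s}$ plus a scalar. So $[\partial_{i,s},e_i(g)]=-e_i(t^sg)$, which gives
$$A(u)\,e_i(g)=e_i((u-t)g)\,A(u).$$
Since $A(u)w=w$ and $Z=U_i^+w$, the series $A(u)$ is a polynomial on all of $Z$. Therefore $\mathfrak a_k(p)$ kills $Z_k$. This gives one inclusion in part 1. It also gives part 2, because $w$ survives in every nonzero quotient.

Next we show that $U^-_{k\alpha_i}=\Lambda_kF_i^k$. Put $\kappa=q_i^{-2}$, and let $s_r$ exchange $t_r$ and $t_{r+1}$. By (2), the surjection $R^{\otimes k}\to U^-_{k\alpha_i}$ kills $(t_r-\kappa t_{r+1})g$ whenever $s_rg=g$. So it kills the image of $T_r-1$, where
$$T_r=1-\frac{t_r-\kappa t_{r+1}}{t_r-t_{r+1}}(1-s_r).$$
These Demazure–Lusztig operators define an action of the finite Hecke algebra with $(T_r-1)(T_r+\kappa)=0$. That algebra is semisimple, since $\kappa$ is not a root of unity. The common fixed space of the $T_r$ is $\Lambda_k$. Thus $R^{\otimes k}=\Lambda_k\oplus\sum_r(T_r-1)R^{\otimes k}$, which proves the claim.

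For $k\le m$, the algebra $\Lambda_k/\mathfrak a_k(p)$ parametrizes factorizations of $p$ into monic factors of degrees $k$ and $m-k$. It is a fibre of $\mathbb C[t_1,\dots,t_m]^{S_k\times S_{m-k}}$ over the symmetric polynomials, so it has dimension $\binom mk$. For $k>m$ it is zero. Hence $\dim U^-_{k\alpha_i}/\mathfrak a_k(p)U^-_{k\alpha_i}\le\binom mk$. Proposition 2, in depth $k\alpha_i$, gives $\dim Z_k\ge\binom mk$. This proves part 1.

Finally, $B(u)-B(b)$ is divisible by $u-b$. So over any commutative ring, if $B(u)$ divides $(u-b)p(u)$, then it divides $B(b)p(u)$. Thus $B(b)\,\mathfrak a_k(p)\subset\mathfrak a_k((t-b)p)$, and part 3 follows from part 1. ∎

## 5. Fundamental Weyl modules

Write $W_{i,b}$ and $\widehat W_{i,b}$ for $W(p)$ and $\widehat W(p)$ when $p_i=t-b$ and all other $p_j$ equal $1$. By Lemma 3(1),
$$W_{M,b}=\widehat W_{M,b},\qquad W_{i,b}=\widehat W_{i,b}\big/U^-(\widehat W_{i,b})_{2\alpha_i}\quad(i\ne M).\tag{5}$$

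**Lemma 4.** *The module $\widehat W_{i,b}$ is spanned by the words in $F_1,\dots,F_n$ applied to $v$. In particular $\chi(\widehat W_{i,b})\le\Omega$.*

*Proof.* By truncation we may use (F3). Write $\widehat W=\widehat W_{i,b}$, and let $X$ be the span in question.

A word of depth $\theta$ in the $x_j(g)$ uses each colour once. A colour that acts before all its neighbours can be commuted so that it acts first. If the word does not kill $v$, then $i$ is the only such colour. So $\widehat W_\theta$ is spanned by the vectors
$$x_1(g_1)\cdots x_{i-1}(g_{i-1})\cdot x_n(g_n)\cdots x_{i+1}(g_{i+1})\cdot x_i(g_i)v .$$
The two arms commute, and $x_i(g)v=g(b)F_iv$. Applying (O2) along each arm gives $\widehat W_\theta\subset X$.

Thus $E_0v\in X$. By the commutation relations in (F3), $X$ is stable under $E_0,\dots,E_n$. It is therefore stable under all $h_{j,1}$, and so under all $x_j(\mathbb C[t])$. Hence $X$ is the span of the words in the $x_j(\mathbb C[t])$ applied to $v$.

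The product $\mathbf t\in\Lambda_\beta$ of all the variables acts invertibly on $\widehat W_\beta$. It preserves the finite-dimensional space $X_\beta$, so $\mathbf t^{-1}$ does too. Every vector of $\widehat W_\beta$ is sent into $X_\beta$ by some power of $\mathbf t$. Hence $X=\widehat W$. ∎

Using the depth grading, we now regard these modules as highest weight $U_q(\mathfrak g)$-modules.

**Proposition 5.** *We have $\chi(W_{i,b})=\chi_i$ for all $i\in I$. For generic $c$, the module $W_{M,b}$ is simple over $U_q(\mathfrak g)$.*

*Proof.* For $i=M$, choose the eigenvalue $c(1-c^{-2}bz)/(1-bz)$ for $\phi_M^\pm(z)$, with $c$ generic. By Lemma 4 and (F5), $W_{M,b}$ is a nonzero quotient of a simple Kac module of character $\chi_M$.

By (F2) it remains to treat $i<M$. Take $(f,c)=(0,1)$. Then $X=W_{i,b}$ is a finite-dimensional $U_q(\mathfrak g)$-module of highest weight $\lambda=\epsilon_1+\dots+\epsilon_i$, and $F_Mv=0$. Let $L$ be its simple quotient, which has character $\chi_i$.

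Let $X^k$ and $L^k$ be the parts whose depth has $\alpha_M$-coefficient $k$. For $0\le k\le i$, $L^k$ is the simple $U_q(\mathfrak g_0)$-module of highest weight $(1^{i-k}\,|\,k)$. For $k>i$ it is zero. Also $X^0=L^0$, because $X^0$ is a finite-dimensional highest weight $U_q(\mathfrak g_0)$-module.

Suppose $X\ne L$, and take the least $k$ with $X^{k+1}\ne L^{k+1}$. By the Serre relations, $F_M$ generates under the adjoint action of $U_q(\mathfrak g_0)$ the simple module $V$ of highest weight $-\alpha_M$. The module $X^{k+1}$ is a quotient of $V\otimes X^k$. In particular $k\le i$.

Put $r=i-k$. By Pieri's rule, $V\otimes X^k$ is multiplicity free, and its highest weights are among
$$\nu_1=(1^{r-1}\,|\,k+1),\qquad\nu_2=(1^{r-1}\,|\,k,1),$$
$$\nu_3=(1^r,0,\dots,0,-1\,|\,k+1),\qquad\nu_4=(1^r,0,\dots,0,-1\,|\,k,1).$$
Here $\nu_1,\nu_2$ require $r\ge1$, and $\nu_2,\nu_4$ require $k\ge1$. The constituent $\nu_1$ survives in $L$. So the kernel of $X^{k+1}\to L^{k+1}$ contains a $U_q(\mathfrak g_0)$-highest vector of weight $\nu_2$, $\nu_3$ or $\nu_4$. By minimality of $k$, this vector is also killed by $E_M$, so it is singular.

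For $\nu=(\mu\,|\,\eta)$ with coordinate sum $i$,
$$(\nu,\nu+2\rho)-(M-N)i=\sum_a\mu_a(\mu_a+1-2a)-\sum_a\eta_a(\eta_a+2M+1-2a).$$
For $\nu=\nu_2,\nu_3,\nu_4$, the difference $(\nu,\nu+2\rho)-(\lambda,\lambda+2\rho)$ is therefore, respectively,
$$2(r-M)(k+1),\qquad2k(r-M-1),\qquad2-2k(M-r).$$
Since $M-r\ge k+1$, the difference vanishes only for $\nu_3$ with $k=0$. That weight is $\lambda-\alpha_M$, which does not occur in $X$. This contradicts (F5). ∎

**Proposition 6.** *For $i\ne M$, $\operatorname{supp}W_{i,b}$ consists of the points*
$$\big(j,\ b\,q_i^{\,d_i-d_j+2u}\big),\qquad j\in I,\quad0\le u<\ell_i,$$
*subject to $u\ge d_j-d_i$ when $j$ lies on the same side of $M$ as $i$.*

*Proof.* By (F2), assume $i<M$. The weight spaces are one-dimensional, so each has a divisor. They are indexed by tuples $\pi_0\ge\dots\ge\pi_{i-1}$ in $\{1,\dots,M+N\}$ with no repeated value $\le M$. View $\pi_u$ as the position of particle $u$, which starts at $i-u$. The depth has coefficients $k_j=\#\{u:i-u\le j<\pi_u\}$.

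The operator $F_j$ moves a particle from $j$ to $j+1$, with nonzero coefficient whenever the result is a weight. For $j\ne M$ this follows from $\mathfrak{sl}_2$-theory. For $j=M$, let $w$ have weight $\mu$ with $\mu_M=1$. Then $E_Mw=0$, so $E_MF_Mw=[1+\mu_{M+1}]_q\,w\ne0$. By (O1), each such move adds one point of colour $j$ to the divisor.

The componentwise maximum of two tuples is again an allowed tuple, and it can be reached from both by moves. Its $k_j$ is the maximum of their $k_j$. So the colour $j$ part of the divisor depends only on $k_j$. Consequently, the move of particle $u$ from $j$ to $j+1$ adds a point $(j,b_{j,u})$ that does not depend on the other particles. The support consists of these points, for $0\le u<i$ and $i-u\le j\le n$.

Applying (O2) to $F_{i-u}\cdots F_iv$ gives $b_{i-u,u}=q^ub$. Now put particles $0,\dots,u-1$ at $M+N$ and particle $u$ at $j<n$, and leave the others unmoved. Position $j+1$ is empty, so $x_{j+1}(R)$ kills this vector. By (O2),
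$$b_{j+1,u}=q^{-c_{j,j+1}}b_{j,u}=q^{d_j-d_{j+1}}b_{j,u}.$$
Since $d_{i-u}=d_i+u$, we obtain $b_{j,u}=bq^{d_i-d_j+2u}$. ∎

## 6. Submultiplicativity

**Proposition 7.** *Let $p$ be obtained from $p'$ by multiplying $p'_i$ by $t-b$. Put $W=W(p)$ and $W'=W(p')$.*

1. *We always have $\tilde\chi(W)\le\tilde\chi(\widehat W_{i,b})\,\tilde\chi(W')$.*
2. *If $i\ne M$ and $(i,bq_i^{-2})\notin\operatorname{supp}W'$, then $\tilde\chi(W)\le\tilde\chi(W_{i,b})\,\tilde\chi(W')$.*

*Proof.* Let $\sigma$ act on $U^-_\beta$ as multiplication by $\prod_r(t_{i,r}-b)$. It is the algebra endomorphism of $U^-$ that sends $x_i(g)$ to $x_i((t-b)g)$ and fixes $x_j(g)$ for $j\neq i$. It commutes with every $\partial_{j,s}$.

We have $\sigma J_j(p'_j)\subset J_j(p_j)$ for all $j$. For $j=i\ne M$ this is Lemma 3(3), and otherwise it is clear. So $uv'\mapsto\sigma(u)v$ is a well-defined $\partial$-equivariant surjection
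$$W'\longrightarrow Y:=\sigma(U^-)v\subset W.$$

Let $Y_h$ be the part of $Y$ of height $h$. The spaces $G^h=\sum_{h'\ge h}U^-Y_{h'}$ form a finite decreasing filtration of $W=G^0$. Since $\sigma(x_j(R))Y_h\subset Y_{h+1}$, multiplication induces surjections
$$\widehat W_{i,b}\otimes Y_h\longrightarrow G^h/G^{h+1}.\tag{6}$$
They are $U^-$-linear in the first factor, and they intertwine $\partial\otimes1+1\otimes\partial$ with $\partial$. Summing over $h$ proves part 1.

For part 2, by (5) it suffices to show that (6) kills $(\widehat W_{i,b})_{2\alpha_i}\otimes Y_h$. The surjection $R^{\otimes2}\to(\widehat W_{i,b})_{2\alpha_i}$ kills $(t_2-b)R^{\otimes2}$. By (2), it also kills $(t_1-q_i^{-2}t_2)\Lambda_2$. Setting $t_2=b$ maps $\Lambda_2$ onto $R$, so the surjection factors through evaluation at $(bq_i^{-2},b)$.

Hence every divisor of $(\widehat W_{i,b})_{2\alpha_i}\otimes Y_h$ contains $(i,bq_i^{-2})$. The image of this space under (6) is a subquotient of $Z=U_i^-Y$. So it is enough to prove
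$$\operatorname{supp}Z\subset\operatorname{supp}W'\cup\{(i,b)\}.\tag{7}$$

The space $Y$ is graded and $\partial$-stable, hence $U^0$-stable. It is also $e_i(R)$-stable, because $[e_i(g),\sigma x_j(g')]\in U^0$. Thus $Z$ is a $U_i$-module.

Now let $X$ be either $Z$ or $W'$. Choose a homogeneous $\partial$-eigenvector $w\in X$ of minimal height. It is killed by $e_i(R)$ and does not lie in $x_i(R)X$. The space $U_i^-w$ is a $\partial$-stable highest weight $U_i$-submodule. Pass to the quotient and repeat. This filters $X$ by nonzero highest weight $U_i$-modules. The divisors of their generators are exactly the divisors of $X/x_i(R)X$.

By Lemma 3(2), a factor whose generator has divisor $\xi$ and Drinfeld polynomial $P$ has support
$$\{\text{points of }\xi\}\ \cup\ \{(i,aq_i):a\neq0,\ (1-az)\mid P\}.$$

The space $Z/x_i(R)Z$ is a quotient of $Y/x_i((t-b)R)Y$, and hence of $W'/x_i(R)W'$. So each generator divisor $\xi$ for $Z$ is also a generator divisor for $W'$. By (4), its Drinfeld polynomial in $Z$ is its Drinfeld polynomial in $W'$ multiplied by $1-bq_i^{-1}z$. This proves (7). ∎

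## 7. Proof of (A), (B) and (C)

**(A)** By (5) and Proposition 5, $\chi(\widehat W_{M,b})=\chi(W_{M,b})=\chi_M$. Propositions 2 and 7(1) then show that multiplying $p_M$ by $t-b$ multiplies $\chi(W(p))$ by exactly $\chi_M$. Together with Lemma 1, this proves (A).

From now on we may assume $Q=1$.

**(B)** Inequality (1) follows from Propositions 2 and 5.

For the upper bound, put $m_i=\deg P_i$ and $m=\sum m_i$. By Proposition 7(1) and Lemma 4, $\chi(\mathbf W)\le\Omega^m$. So every depth $\sum k_j\alpha_j$ of $\mathbf W$ has $k_M\le MNm$.

The Weyl group $S_M$ acts on the set of depths by permuting the numbers
$$m_1+\dots+m_{r-1}+k_r-k_{r-1}\qquad(1\le r\le M,\ k_0=0).$$
The first of these is $k_1\ge0$, so all of them are nonnegative. Hence $k_{r-1}\le k_r+m$ for $r\le M$. Together with (F2), this gives $k_j\le(MN+d_j)m$ for all $j$.

All heights are therefore at most $Hm$, where $H=\sum_{j\in I}(MN+d_j)$. Evaluating characters at $y_j=\frac12$ gives $\dim\mathbf W\le C^m$ with
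$$C=2^H\,\Omega(\tfrac12,\dots,\tfrac12).$$

**(C)** Proposition 6 shows that $(i,a)\to(j,b)$ is an arrow exactly when
$$(i,aq_i^{-1})\in\operatorname{supp}W_{j,bq_j}.$$
Assume that $\Gamma(\underline P)$ is acyclic. We prove by induction on $m$ the stronger statement
$$\tilde\chi(W(p))=\prod_{(i,a)}\tilde\chi(W_{i,aq_i}),\tag{8}$$
where $(i,a)$ is repeated according to the multiplicity of $1-az$ in $P_i$.

The case $m=0$ is trivial. Otherwise, choose a vertex $(i,a)$ with no outgoing arrow. Remove one factor $1-az$ from $P_i$, and call the resulting tuple $p'$. Its graph is acyclic, so (8) holds for $p'$. Therefore $\operatorname{supp}W(p')$ is the union of the supports of the fundamental factors, and it does not contain $(i,aq_i^{-1})$.

Proposition 7(2), with $b=aq_i$, gives "$\le$" in (8). By (1), the total dimension on the left is at least that on the right. So (8) holds, and equality holds in (1).

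An arrow between two vertices on the same side has $a/b$ equal to a strictly positive power of $q_j$. Since $q$ is not a root of unity, no cycle stays on one side. This settles the one-sided case. For prescribed degrees, arrows between the two sides are excluded by the nonvanishing of finitely many resultants, which is a dense open condition. ∎

## 8. Proof of (D)

Let $M,N\ge2$. We find unexpectedly large quotients of Weyl modules inside $K=W_{M,b}$. This is possible because Lemma 1 lets us work with $U^-$ alone.

**Proposition 8.** *Let $1\le d<M$ and $a\in\mathbb C^\times$. Put*
$$P_{M-d}=1-az,\qquad P_{M+1}=\prod_{k=0}^{d-1}(1-aq^{d-1-2k}z),$$
*and let all other polynomials, including $Q$, equal $1$. Then $\dim W(p)>D_{M-d}D_{M+1}^d$. If $d=1$, then also $\dim W(p)\ge2^{MN}-1$.*

*Proof.* By Proposition 5, $\dim K_\beta$ is the number of sets of odd positive roots with sum $\beta$. Put
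$$\gamma=\sum_{r=M-d+1}^M(\epsilon_r-\epsilon_{M+1})=\sum_{r=1}^dr\,\alpha_{M-d+r}.$$
If $\beta$ has $\alpha_{M+1}$-coefficient zero, only the roots $\epsilon_r-\epsilon_{M+1}$ can be used, each at most once. Hence $K_\gamma$ is a line $\mathbb Cw$, while $K_{\gamma+\alpha_M}=0$ and $K_{\gamma-\alpha_j}=0$ for $j\ne M$.

So $x_M(R)w=0$. For each $j\ne M$, the vector $w$ generates a finite-dimensional highest weight $U_j$-module. Let $\xi$ be the divisor of $w$, and let $P_j^\xi$ be the Drinfeld polynomials of these modules. By (F4), $U^-w$ is a $U^-$-quotient of the module $W(p^\xi)$ attached to the $P_j^\xi$ and $Q=1$.

The weight of $w$ shows that $\deg P^\xi_{M-d}=1$, that $\deg P^\xi_{M+1}=d$, and that the other $P_j^\xi$ equal $1$. Write $P^\xi_{M-d}=1-a'z$. We have $\xi_{j,s}=0$ unless $M-d<j\le M$. Equation (4) therefore gives
$$\xi_{M-d+1,s}=a'^s,\qquad\xi_{j+1,s}=(q^s+q^{-s})\xi_{j,s}-\xi_{j-1,s}\quad(M-d<j<M),$$
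and so
$$\mathrm{ps}_s(P^\xi_{M+1})=\xi_{M,s}=a'^s\sum_{k=0}^{d-1}q^{s(d-1-2k)}.$$
Rescaling $t$ is an automorphism of $U$, and it rescales $b$ and $a'$ by the same factor. So we may choose $b$ with $a'=a$. Then $p^\xi=p$.

The space $U^-w$ contains a nonzero homogeneous vector killed by all $F_j$. For generic $c$, the module $K$ is simple over $U_q(\mathfrak g)$, so this is the lowest weight vector of $K$. Its depth has $\alpha_M$-coefficient $MN$. Hence $\chi(W(p))$ has degree at least $MN-d$ in $y_M$.

The product $\chi_{M-d}\chi_{M+1}^d$ has $y_M$-degree $(M-d)+d(N-1)$. This is smaller than $MN-d$ by $(M-d)(N-1)>0$. So (1) is strict.

If $d=1$, then $w$ spans the height one part of $K$. Thus $U^-w$ has codimension one in $K$, and $\dim W(p)\ge2^{MN}-1$. ∎

Now let $\underline P$ be resonant. By (F2) we may assume $\varepsilon=-1$. Then $\underline P$ is divisible by a tuple as in Proposition 8. Apply Proposition 2 to this factorization, and apply (1) to the complementary factor. This shows that (1) is strict for $\underline P$.

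It remains to prove the converse when $\min(M,N)=2$. By (F2) assume $N=2$, and suppose $\underline P$ is not resonant. By (C), it suffices to show that $\Gamma(\underline P)$ is acyclic.

Call $(i,a)$ a *left* vertex if $i<M$, and give it the label $\omega=aq^{d_i-1}$. The remaining *right* vertices have the form $(M+1,b)$. Non-resonance says that, for each left vertex, the pairs
$$(M+1,\omega q^{2-2d_i}),\ (M+1,\omega q^{4-2d_i}),\ \dots,\ (M+1,\omega)\tag{9}$$
are not all vertices. Since $d_{M+1}=\ell_{M+1}=1$, the arrows have the following forms, with $u\geq0$.

| From | To |
|---|---|
| a left vertex with label $\omega$ | a left vertex with label $\omega q^{-2u-2}$ |
| a left vertex $(i,a)$ with label $\omega$ | $(M+1,\omega q^{2-2d_i})$ |
| $(M+1,b)$ | $(M+1,bq^2)$ |
| $(M+1,b)$ | a left vertex with label $bq^{-2u}$ |

Suppose a path leaves a left vertex with label $\omega$ and enters the right side. It then runs along the list (9), and it must return to the left before reaching $(M+1,\omega)$. So, whether or not the path visits the right side, its next left vertex has label $\omega q^{-2k}$ with $k\ge1$.

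Since $q$ is not a root of unity, no cycle contains a left vertex. No cycle lies entirely on the right side either. Hence $\Gamma(\underline P)$ is acyclic, and the theorem is proved. ∎
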